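\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dsys}{dsys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The Systolic Area of Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the systolic area of a free product of $n$ groups grows with $n$.
The known lower bounds do not exceed $n/(\log n)^2$, which is the order of
growth for surfaces of genus $n$. We show that free products exceed this order
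by a factor of at least $\log\log n$, for instance if the factors are finite,
perfect, or all equal to $\Z^2$. This follows from an inequality between the
systolic area of a group and the failure of Schreier's index formula for its
first Betti number. As a consequence, systolic area is not comparable to any
monotone function of simplicial complexity.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. All groups in this paper are finitely presentable. For a
finite connected piecewise flat $2$-complex $X$, let $\sys(X)$ denote the length
of a shortest non-contractible loop. The \textbf{systolic area} of a non-trivial
group $G$ (\cite{Gr96}, p.~337) is
\[
  \sigma(G)=\inf\left\{\frac{\area(X)}{\sys(X)^2}\;\middle|\;\pi_1(X)\cong G\right\}.
\]
Circles have no area, so one usually assumes that $G$ has \textbf{free index
zero}, i.e., that $\Z$ is not a free factor of $G$.

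We write $G^{*n}$ for the free product of $n$ copies of $G$. Taking wedges shows
that $\sigma(G^{*n})\leq n\,\sigma(G)$. Babenko, Balacheff and Bulteau proved
that a discrete analogue of $\sigma(G^{*n})$ grows linearly, and left the
behavior of $\sigma(G^{*n})$ itself as an open problem (\cite{BBB},
Section~2.4). There are two natural candidates for its order of growth. One is
$n$. The other is $n/(\log n)^2$, which is the answer for the connected sum of
$n$ tori, and which is known to be a lower bound if $G$ has free index zero and
positive first Betti number.

Our aim is to rule out the second candidate. To this end we need an invariant
which is large for free products and small for surfaces. Let $b_1$ be the first
rational Betti number and $b_1^{(2)}$ the first $L^2$-Betti number, and put
\[
  b(G)=b_1(G)-1
  \quad\text{and}\quad
  b^{(2)}(G)=b_1^{(2)}(G)-\frac{1}{|G|}.
\]
If $G$ is free, then $b^{(2)}(G)=b(G)$, and Schreier's formula says that
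$b(H)=[G:H]\,b(G)$ for every subgroup $H$ of finite index. In general we define
the \textbf{Schreier defect} of $G$ as
\[
  \delta(G)=\max\left\{\,b^{(2)}(G)-b(G),\;
  \sup_{[G:H]<\infty}\left|\frac{b(H)}{[G:H]}-b(G)\right|\,\right\}.
\]

\subsection{Results}

Our main result is the following lower bound. All logarithms are natural.

\begin{theorem}[Free Products]\label{thm:FreeProducts}
Let $n\geq 3$.
\begin{enumerate}[(a)]
  \item There is a universal constant $c>0$ such that, for all non-trivial
  groups $G_1,\dots,G_n$ with finite abelianization,
  \[
    \sigma(G_1*\dots*G_n)\geq c\,\frac{n\log\log n}{(\log n)^2}.
  \]
  \item If $G$ has free index zero and $\delta(G)>0$, then there is a constant
  $c_G>0$, independent of $n$, such that
  \[
    \sigma(G^{*n})\geq c_G\,\frac{n\log\log n}{(\log n)^2}.
  \]
\end{enumerate}
\end{theorem}

It is a special case of an inequality in which free products play no role.

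\begin{theorem}[Defect Inequality]\label{thm:Defect}
There is a universal constant $c>0$ with the following property. If $G$ has free
index zero and $d$ is a real number with $16\leq d\leq\delta(G)$, then
\[
  \sigma(G)\geq c\,\frac{d\log\log d}{(\log d)^2}.
\]
\end{theorem}

The discrete analogue mentioned above is the \textbf{simplicial complexity}
$\kappa(G)$, the least number of triangles in a simplicial $2$-complex with
fundamental group $G$.

\begin{corollary}\label{crl:NoFunction}
There is no non-decreasing function $f$ such that $\sigma(G)/f(\kappa(G))$ is
bounded above and below by positive constants as $G$ ranges over the non-trivial
groups of free index zero.
\end{corollary}

We do not determine the exact order of $\sigma(G^{*n})$, and our method says
nothing about groups with $\delta(G)=0$. To show how much room is left, we record
in Proposition~\ref{prp:Upper} the upper bound $\sigma(G^{*n})=O(n/\log n)$. It
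adapts a known idea for connected sums and is included for completeness. The
contribution of this paper is the lower bound.

Section~\ref{scn:Defect} describes the behavior of the Schreier defect under
free products. In Section~\ref{scn:Sparse} we replace a piecewise flat complex
by a combinatorial model with few cells. In Section~\ref{scn:Betti} we bound the
defect of such a model and deduce the results above. Section~\ref{scn:Upper}
contains the upper bound.

\subsection{Background}

Gromov (\cite{Gr83}, 6.7.A) showed that $\sigma$ is bounded away from zero on
non-free groups, and Rudyak and Sabourau (\cite{RS}) improved his bound to
$\sigma(G)\geq\pi/16$. For the fundamental group $\Gamma_g$ of the closed
orientable surface of genus $g\geq2$, the surfaces constructed by Buser and
Sarnak (\cite{BS}) give
\begin{equation}\label{eqn:Surfaces}
  \sigma(\Gamma_g)\leq C\,\frac{g}{(\log g)^2}.
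\end{equation}
This order is optimal. Indeed, Balacheff, Parlier and Sabourau (\cite{BPS},
Section~7) proved that every non-trivial group of free index zero satisfies
\begin{equation}\label{eqn:BPS}
  \sigma(G)\geq c\,\frac{b_1(G)+1}{\bigl(\log(b_1(G)+2)\bigr)^2}.
\end{equation}
For the same groups, the comparison theorem of \cite{BBB} states that
$2\pi\sigma(G)\leq\kappa(G)\leq\sigma(G)^{1+o(1)}$ as $\kappa(G)\to\infty$. It
implies $\sigma(G^{*n})\geq n^{1-o(1)}$ even if $b_1(G)=0$.

Because of~\eqref{eqn:Surfaces}, no estimate in terms of $b_1$ or $\kappa$ alone
can go beyond $n/(\log n)^2$. The following examples show what the defect adds.

\begin{example}[Wedge and Connected Sum of Tori]\label{exm:Tori}
For $g\geq1$, a subgroup $H$ of index $k$ in $\Gamma_g$ has $b(H)=k(2g-2)+1$.
Moreover, $b^{(2)}(\Gamma_g)=2g-2$. Hence $\delta(\Gamma_g)=1$ for every genus,
and in particular $\delta(\Z^2)=1$. On the other hand,
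$\delta((\Z^2)^{*n})\geq n$ by Lemma~\ref{lem:Additive}. The groups $\Gamma_n$
and $(\Z^2)^{*n}$ have the same first Betti number and comparable simplicial
complexity, but
\[
  \frac{\sigma((\Z^2)^{*n})}{\sigma(\Gamma_n)}\geq c\log\log n .
\]
\end{example}

\begin{example}[Products With a Circle]
If $G$ is non-trivial, then $G\times\Z$ has free index zero. Its subgroups
$G\times k\Z$ show that $\delta(G\times\Z)\geq b_1(G)$. So
Theorem~\ref{thm:Defect} improves~\eqref{eqn:BPS} by an unbounded factor on this
entire class of groups, which includes $F_n\times\Z$ and $\Gamma_n\times\Z$.
\end{example}

\begin{example}[Vanishing Defect]
The Baumslag--Solitar group $BS(1,2)$ is infinite and amenable, and all its
subgroups of finite index have $b_1=1$. Its defect is zero, so its free powers
are not covered by Theorem~\ref{thm:FreeProducts}.
\end{example}

Our proof combines two existing techniques. The first is the random partition of
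a metric space by exponentially shifted distances, due to Miller, Peng and Xu
(\cite{MPX}, see also \cite{MPVX}). It takes the place of the nerves of covers by
balls used in \cite{Gr83}, \cite{RS} and \cite{BBB}. The second is the argument
behind L\"uck's approximation theorem (\cite{Lu94}): traces of polynomials in a
Laplacian are local, and an integer matrix has few small positive eigenvalues.

\subsection{Dual Systole}

The two techniques are linked by a combinatorial systole which ignores loops
through vertices. A \textbf{triangular complex} is a finite connected CW-complex
of dimension at most $2$ in which every $2$-cell is attached along an edge path
with one, two or three sides.

\begin{definition}[Dual Systole]
Let $K$ be a triangular complex. Join the center of each $2$-cell to the
midpoints of its sides. This gives a bipartite graph $\Theta(K)\subset K$,
possibly with multiple edges, whose vertices correspond to the $1$-cells and
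$2$-cells of $K$. The \textbf{dual systole} $\dsys(K)$ is the least $k$ such that
some closed walk with $2k$ edges in $\Theta(K)$ is non-contractible in $K$. If
there is no such walk, we set $\dsys(K)=\infty$.
\end{definition}

\begin{theorem}[Sparse Model]\label{thm:Sparse}
Let $X$ be a finite connected piecewise flat $2$-complex with systole $1$ and
area $V$, in which every closed ball of radius $1/10$ has area at least $1/400$.
Let $\lambda\geq10\log(1600V)$. Then there is a triangular complex $K$ with
$\pi_1(K)\cong\pi_1(X)$ which has at most $216\lambda^2V$ cells of dimension $2$
and satisfies $\dsys(K)>\lambda/3$.
\end{theorem}

\section{The Schreier Defect}\label{scn:Defect}

Let $K$ be a finite connected CW-complex of dimension at most $2$ with
fundamental group $G$. By a \textbf{covering} of $K$ we will always mean either a
finite connected covering or the universal covering. For a covering $K'$ of
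finite degree $k$ we put $\beta_i(K')=b_i(K')/k$. For the universal covering we
let $\beta_i(K')$ be the $i$-th $L^2$-Betti number. The two definitions agree if
$G$ is finite.

We use three standard facts about $L^2$-Betti numbers (\cite{Lu02},
Theorem~1.35). First, $\beta_1-\beta_0$ of the universal covering equals
$b^{(2)}(G)$. Second, the Euler--Poincar\'e formula
\begin{equation}\label{eqn:Euler}
  \beta_1(K')-\beta_0(K')=\beta_2(K')-\chi(K)
\end{equation}
holds for the universal covering, as it does for finite ones. Third,
\begin{equation}\label{eqn:Wedge}
  b^{(2)}(G_1*\dots*G_n)=n-1+\sum_{i=1}^n b^{(2)}(G_i).
\end{equation}
If $K'$ corresponds to a subgroup $H$ of finite index, then the left side
of~\eqref{eqn:Euler} is $b(H)/[G:H]$.

\begin{lemma}[Defect of a Free Product]\label{lem:Additive}
\leavevmode
\begin{enumerate}[(a)]
  \item If $G_1,\dots,G_n$ are non-trivial and have finite abelianization, then
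  $\delta(G_1*\dots*G_n)\geq n/2$.
  \item Every group $G$ satisfies $\delta(G^{*n})\geq n\,\delta(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eqn:Wedge} also holds with $b$ in place of $b^{(2)}$. Hence
$b^{(2)}-b$ is additive under free products. In Part~(a) we have
$b^{(2)}(G_i)-b(G_i)\geq1-1/|G_i|\geq1/2$, which proves the claim.

For Part~(b) it remains to consider subgroups of finite index. Let $H\leq G$ have
index $k$, and let $K'\to K$ be the corresponding covering. Let $H_n$ be the
preimage of $H$ under the homomorphism $G^{*n}\to G$ which is the identity on
each factor. It has index $k$. The corresponding covering of the wedge of $n$
copies of $K$ consists of $n$ copies of $K'$, glued along the $k$ points over the
base point. Therefore $b_1(H_n)=n\,b_1(H)+(n-1)(k-1)$, that is,
$b(H_n)=n\,b(H)+(n-1)k$. It follows that
\[
  \frac{b(H_n)}{k}-b(G^{*n})=n\left(\frac{b(H)}{k}-b(G)\right).\qedhere
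\]
\end{proof}

\section{Reduction to Sparse Complexes}\label{scn:Sparse}

This section is devoted to Theorem~\ref{thm:Sparse}, and $X$, $V$ and $\lambda$
are as in its statement. We color the vertices of a fine triangulation of $X$ so
that few triangles see more than one color. The model $K$ is then obtained by
collapsing most of the triangles.

\subsection{Random Colorings}

For a Euclidean triangle $t$ we write $\diam t$ for the length of its longest
side.

\begin{lemma}\label{lem:Subdivision}
There is a linear subdivision of $X$ whose edges have length at most
$\min\{1/\lambda,1/10\}$ and whose triangles satisfy $\sum_t(\diam t)^2\leq9V$.
\end{lemma}

\begin{proof}
Cut each triangle of $X$ into convex polygons by a square grid of mesh $\eta$.
Subdivide each edge of $X$ at all vertices of these polygons which lie on it, and
cut edges that lie in no triangle into segments of length at most $\eta$. Then
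triangulate each polygon by coning its subdivided boundary to an interior point.
All simplices now have diameter at most $\sqrt2\,\eta$.

The polygons which miss the $1$-skeleton of $X$ are full squares. There are at
most $V/\eta^2$ of them and each yields four triangles, so they contribute at
most $8V$ to the sum. The remaining polygons yield $O(1/\eta)$ triangles, with a
constant depending on $X$, and contribute $O(\eta)$. Any sufficiently small
$\eta$ will do.
\end{proof}

From now on, simplices of $X$ are those of this subdivision. The next estimate is
the one underlying \cite{MPX} and \cite{MPVX}.

\begin{lemma}\label{lem:Gaps}
Let $(\xi_s)_{s\in S}$ be finitely many independent exponential random variables
of rate $\lambda$, let $a_s$ be real numbers, and let $k\leq|S|$. The probability
that the $k$ largest of the numbers $\xi_s-a_s$ lie in an interval of length $h$
is at most $(\lambda h)^{k-1}$.
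\end{lemma}

\begin{proof}
Ties have probability zero. Condition on the index and the value $u$ of the
$k$-th largest number, and on the set $J$ of indices of the $k-1$ larger ones.
The numbers $\xi_s-a_s$ with $s\in J$ are then independent, and each is
conditioned only to exceed $u$. Since the exponential distribution is memoryless,
each of them is at most $u+h$ with probability at most
$1-e^{-\lambda h}\leq\lambda h$.
\end{proof}

Given a coloring of the vertices, we call a simplex \textbf{$k$-colored} if its
vertices have exactly $k$ different colors.

\begin{lemma}[Coloring]\label{lem:Coloring}
The vertices of $X$ can be colored by points of $X$ in such a way that
\begin{enumerate}[(a)]
  \item every vertex has distance at most $3/10$ from its color,
  \item the diameters of the $2$-colored triangles sum to at most $72\lambda V$,
  \item there are at most $144\lambda^2V$ triangles which are $3$-colored.
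\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset X$ be a maximal set whose points have pairwise distance greater
than $1/5$. The closed balls of radius $1/10$ around these points are disjoint,
so $|S|\leq400V$. By maximality, every point of $X$ lies within $1/5$ of $S$.

Choose independent exponential variables $\xi_s$ of rate $\lambda$ and put
$f_s(y)=\xi_s-\dist(s,y)$. Color each vertex $y$ by the point $s\in S$ for which
$f_s(y)$ is largest. The probability that some $\xi_s$ exceeds $1/10$ is at most
$400Ve^{-\lambda/10}\leq1/4$. If this does not happen, then (a) holds, because
the color $s$ of $y$ satisfies $f_s(y)\geq-1/5$.

Let $t$ be a triangle and $y$ a vertex of $t$, with color $s$. If a vertex $y'$
of $t$ has color $s'$, then
\[
  f_{s'}(y)\geq f_{s'}(y')-\diam t\geq f_s(y')-\diam t\geq f_s(y)-2\diam t .
\]
So if $t$ is $k$-colored, the $k$ largest values at $y$ lie in an interval of
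length $2\diam t$. By Lemma~\ref{lem:Gaps}, this has probability at most
$(2\lambda\diam t)^{k-1}$. By Lemma~\ref{lem:Subdivision}, the sum in~(b) has
expectation at most $18\lambda V$, and the number in~(c) has expectation at most
$36\lambda^2V$. Markov's inequality shows that each of (b) and (c) fails with
probability at most $1/4$. Hence all three properties hold with positive
probability.
\end{proof}

\subsection{Collapsing}

Fix a coloring as in Lemma~\ref{lem:Coloring}. The $1$-colored simplices form a
subcomplex containing all vertices. We call its components \textbf{clusters}.

\begin{lemma}\label{lem:Clusters}
Every loop in a cluster is contractible in $X$.
\end{lemma}

\begin{proof}
It suffices to consider an edge loop. Join each of its vertices to their common
color by a shortest path. This writes the loop, up to conjugation, as a product
of loops of length at most $3/10+1/10+3/10<\sys(X)$.
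\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sparse}]
We construct maps $X\to X_1\hookleftarrow X_2\to K$, each of which induces an
isomorphism of fundamental groups.

Let $X_1$ be obtained by collapsing every cluster to a point of its own. By
Lemma~\ref{lem:Clusters} and van Kampen's theorem, this does not change the
fundamental group. The $1$-cells of $X_1$ are the $2$-colored edges of $X$. The
$2$-colored triangles become bigons, and the $3$-colored triangles remain
triangles.

Consider the following graph $P\subset X$. Its vertices are the midpoints of the
$2$-colored edges. Every $2$-colored triangle has exactly two such edges, and the
segment between their midpoints is an edge of $P$. Thus the vertices of $P$
correspond to the $1$-cells of $X_1$, and its edges to the bigons. The total
length of $P$ is at most $72\lambda V$. All $1$-cells belonging to one component
of $P$ join the same two distinct vertices of $X_1$, and each bigon is a homotopy
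between two of them relative to these vertices.

Choose a spanning tree in each component of $P$, and let $F$ be the union of
these trees. Let $X_2\subset X_1$ be obtained by removing the open bigons which
do not belong to $F$. The boundary of a removed bigon is contractible in $X_2$,
by means of the bigons along a path in $F$. Hence $X_2\hookrightarrow X_1$
induces an isomorphism of fundamental groups.

Next we cut $F$ into short pieces. Choose a root in each tree, and let $r$ be the
distance to the root within $F$. For $\theta\in[0,1)$, let $F_\theta$ be the set
of edges at whose endpoints $\lfloor\lambda r+\theta\rfloor$ takes different
values. If $\theta$ is uniformly distributed, an edge of length $\ell$ lies in
$F_\theta$ with probability at most $\lambda\ell$. So we can fix $\theta$ with
$|F_\theta|\leq72\lambda^2V$. Removing the open edges in $F_\theta$ cuts $F$ into
subtrees, which we call \textbf{pieces}. On a piece, $r$ varies by less than
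$1/\lambda$. An embedded path in a rooted tree first approaches the root and then
recedes from it. Hence each piece has intrinsic diameter less than $2/\lambda$.

The $1$-cells and bigons belonging to a piece form a subcomplex of $X_2$ which is
the suspension of that piece. Let $K$ be obtained by projecting each of these
suspensions to a single edge, in such a way that the piece goes to its midpoint.
Since pieces are trees, $X_2\to K$ is a homotopy equivalence. The complex $K$ is
triangular, and its $1$-cells correspond to the pieces. Its $2$-cells come from
$F_\theta$ and from the $3$-colored triangles, so there are at most
$72\lambda^2V+144\lambda^2V=216\lambda^2V$ of them.

Finally, consider a closed walk with $2k$ edges in $\Theta(K)$, where
$1\leq k\leq\lambda/3$. Each of its $k$ passages through a $2$-cell determines a
triangle of $X$ and two sides of it, which may coincide. Join the midpoints of
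these sides by a segment in the triangle. It has length at most $1/\lambda$. The
end of one segment and the start of the next lie in the same piece, and we join
them within that piece. The result is a loop in $X$ of length less than
$3k/\lambda\leq1$, which is therefore contractible. Its image in $X_1$ lies in
$X_2$, and its image in $K$ is homotopic to the given walk. Hence the walk is
contractible, and $\dsys(K)>\lambda/3$.
\end{proof}

\section{Betti Numbers of Coverings}\label{scn:Betti}

By~\eqref{eqn:Euler}, the defect can be read off from the second Betti numbers of
coverings. These depend only on the incidences between $1$-cells and $2$-cells,
which is why a bound on the dual systole is enough. The proof below is a
quantitative form of L\"uck's argument (\cite{Lu94}).

\begin{proposition}[Defect of a Triangular Complex]\label{prp:Betti}
Let $K$ be a triangular complex with $N$ cells of dimension $2$, and let
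$L\geq2$ be an integer with $\dsys(K)>L$. Then
\[
  \delta(\pi_1(K))\leq\frac{45N}{\log L}.
\]
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{eqn:Comparison}
  \beta_2(K')\leq\beta_2(K'')+\frac{45N}{\log L}
\end{equation}
for every covering $K'$ and every finite covering $K''$ of $K$. Taking $K''=K$
and then $K'=K$, the proposition follows from~\eqref{eqn:Euler}.

Put $D=L^{1/3}$. Call a $1$-cell \textbf{heavy} if its valence in $\Theta(K)$
exceeds $D$. There are at most $3N/D$ heavy cells. Orient the cells of $K$ and
lift these orientations to all coverings. For a covering $K'$, let $A'$ be the
boundary operator on square-summable $2$-chains, followed by the projection which
forgets the lifts of heavy cells. The absolute values of its matrix entries sum
to at most $3$ in each column and to at most $D$ in each row. By Schur's test,
the spectrum of $\Delta'=(A')^*A'$ lies in $[0,3D]$.

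Let $\mu'$ be the spectral measure of $\Delta'$, normalized to have total mass
$N$. For a covering of finite degree $k$, it gives weight $1/k$ to each
eigenvalue. For the universal covering, it is the sum of the spectral measures at
one lift of each $2$-cell. In both cases $\mu'(\{0\})$ is the normalized
dimension of $\ker A'$, so
\begin{equation}\label{eqn:Kernel}
  \beta_2(K')\leq\mu'(\{0\})\leq\beta_2(K')+\frac{3N}{D}.
\end{equation}

Let $t'$ be a lift of a $2$-cell $t$. The diagonal entry of $(\Delta')^j$ at $t'$
is a signed count of the closed walks with $2j$ edges in $\Theta(K')$ which start
at $t'$ and avoid the lifts of heavy cells. For $j\leq L$, every closed walk with
$2j$ edges at $t$ is contractible, and so lifts to a closed walk at $t'$. Hence
this entry depends only on $t$. Consequently, for a polynomial $p$ of degree at
most $L$, the integral $\int p\,d\mu'$ is the same for all coverings $K'$.

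Now let $K''$ have finite degree $k$, with operator $\Delta''$ and measure
$\mu''$. Then $\Delta''$ is a positive semidefinite integer matrix of trace at
most $9Nk$. Up to sign, the product of its non-zero eigenvalues is a coefficient
of its characteristic polynomial, so this product is at least $1$. If $m$
eigenvalues lie in $(0,1/D]$, it follows that
\[
  m\log D\leq\sum_{x>1}\log x\leq\sum_{x>1}x\leq9Nk,
\]
where $x$ runs over the eigenvalues, with multiplicity. Therefore
\begin{equation}\label{eqn:Small}
  \mu''\bigl((0,1/D]\bigr)\leq\frac{9N}{\log D}=\frac{27N}{\log L}.
\end{equation}

Consider $p(x)=\bigl(1-\frac{x}{3D}\bigr)^L$. We have $p(0)=1$ and $0\leq p\leq1$
on $[0,3D]$. On $[1/D,3D]$ we have $p\leq e^{-L/(3D^2)}=e^{-D/3}\leq3/D$.
Combining this with~\eqref{eqn:Kernel} and~\eqref{eqn:Small} gives
\[
  \beta_2(K')\leq\int p\,d\mu'=\int p\,d\mu''
  \leq\beta_2(K'')+\frac{3N}{D}+\frac{27N}{\log L}+\frac{3N}{D}.
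\]
Since $\log L=3\log D\leq3D$, this implies~\eqref{eqn:Comparison}.
\end{proof}

To apply Theorem~\ref{thm:Sparse} we need almost optimal complexes without small
balls. These are provided by Theorem~3.5 and Lemma~4.2 of \cite{RS}, which we
quote in the form used in Section~3 of \cite{BBB}. It is only here that the free
index matters.

\begin{theorem}[Rudyak--Sabourau]\label{thm:RS}
Let $G$ be a non-trivial group of free index zero and let $\varepsilon>0$. There
is a finite connected piecewise flat $2$-complex with fundamental group $G$,
systole $1$ and area less than $\sigma(G)+\varepsilon$, in which every closed
ball of radius $R\in[\varepsilon,1/2]$ has area at least $R^2/4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Defect}]
The trivial group has defect zero, so $G$ is non-trivial. Let $X$ be given by
Theorem~\ref{thm:RS} for $\varepsilon=1/100$, and let $V$ be its area. A ball of
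radius $1/2$ shows that $V\geq1/16$, and hence $\sigma(G)\geq V/2$. If $V\geq d$,
there is nothing left to prove.

Otherwise we apply Theorem~\ref{thm:Sparse} with $\lambda=10\log(1600d)$, and
then Proposition~\ref{prp:Betti} with $L=\lfloor\lambda/3\rfloor$. Since
$d\geq16$, we have $\lambda\leq40\log d$ and $L\geq\log d>2$. Thus
\[
  d\leq\delta(G)\leq\frac{45\cdot216\,\lambda^2V}{\log L}
  \leq45\cdot216\cdot1600\cdot\frac{(\log d)^2}{\log\log d}\cdot2\sigma(G).
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FreeProducts}]
The group in Part~(a) has finite abelianization, so its free index is zero. The
group in Part~(b) has free index zero by the uniqueness of the Grushko
decomposition. By Lemma~\ref{lem:Additive}, we can apply
Theorem~\ref{thm:Defect} with $d=n/2$ and $d=n\,\delta(G)$, respectively, as soon
as this number is at least $16$. This proves both parts for large $n$. The
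finitely many remaining values of $n$ are covered by the bound
$\sigma\geq\pi/16$ for non-free groups, after decreasing the constants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:NoFunction}]
By Section~2.1 of \cite{BBB}, $\kappa$ is subadditive under free products,
$\kappa(\Z^2)=14$, and $\kappa(\Gamma_g)\geq4g/3$. Hence
$\kappa((\Z^2)^{*n})\leq14n\leq\kappa(\Gamma_{11n})$. If $f$ existed, the ratio
$\sigma((\Z^2)^{*n})/\sigma(\Gamma_{11n})$ would therefore be bounded. But it
tends to infinity by~\eqref{eqn:Surfaces}, Example~\ref{exm:Tori} and
Theorem~\ref{thm:FreeProducts}(b).
\end{proof}

\section{An Upper Bound}\label{scn:Upper}

Babenko and Balacheff (\cite{BB05}) proved sublinear upper bounds for the
systolic volume of connected sums by arranging the summands along graphs of large
girth. We follow the same idea, using two cones to keep the fundamental group
fixed. The graphs are built by a greedy argument in the style of Erd\H{o}s and
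Sachs (\cite{ES}).

\begin{proposition}\label{prp:Upper}
For every non-trivial group $G$ there is a constant $C_G$ such that
$\sigma(G^{*n})\leq C_G\,n/\log n$ for all $n\geq2$.
\end{proposition}

\begin{proof}
Choose a finite presentation of $G$ in which every relator has three letters and
every generator occurs. Let $m$ be the total length of its relators. We present
$G^{*n}$ by $n$ disjoint copies of it. Put $L=\lfloor\log n/(2\log(4m))\rfloor$.
We may assume that $n$ is so large that $L\geq1$.

Let $E$ be a disjoint union of $mn$ oriented unit segments, one for each position
in a relator, and let $\Omega$ be the set of their endpoints. We define two
quotients of $E$. In $E_0$, all segments carrying the same generator are
identified, with orientations matched according to the exponents. In $E_1$, the
three segments of each relator are joined to a circle, which is then folded onto
a tripod with legs of length $1/2$. The components of $E_0$ and $E_1$ are trees,
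and each contains the images of at most $2m$ points of $\Omega$.

For a graph $T$ with vertex set $\Omega$, put $Y=T\cup_\Omega E$ and
$Y_i=T\cup_\Omega E_i$. We start with $T$ having no edges, and keep it a disjoint
union of arcs and points. As long as possible, we add a unit edge between two
endpoints of different components whose distance is at least $L$ in both $Y_0$
and $Y_1$. This creates no cycle of length less than $L$ in either graph. At most
$4m$ edges of $T$ meet each component of $E_i$. So at most $(4m)^L$ points of
$\Omega$ have distance less than $L$ in $Y_i$ from a given one. When the process
stops, $T$ therefore has at most $2(4m)^L\leq2\sqrt n$ components. We join them
to a single arc by edges of length $L$. Now $Y$ has total length $O(n)$, and
neither $Y_0$ nor $Y_1$ has a cycle of length less than $L$.

Let $T_i$ be the image of $T$ in $Y_i$. Attach the two ends of $Y\times[0,L]$ to
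$Y_0$ and $Y_1$ by the quotient maps. Attach a cone to each $T_i$, consisting of
the cylinder $T_i\times[0,L]$ followed by a cap made of one equilateral triangle
over each unit segment. After subdivision this is a piecewise flat $2$-complex
$X$ of area $O(nL)$.

Since $T$ is an arc, $\pi_1(Y)$ is free on the segments of $E$. The fundamental
group of $Y_0/T_0$ is free on the generators of $G^{*n}$, and each segment maps
to its letter. The fundamental group of $Y_1/T_1$ is the quotient of $\pi_1(Y)$
in which the product of the three segments of each relator is trivial. By van
Kampen's theorem, $\pi_1(X)\cong G^{*n}$.

Define a $1$-Lipschitz function $h\colon X\to[-L,2L]$ as follows. In terms of the
interval coordinate $u$, it is $u$ on $Y\times[0,L]$, it is $-u$ on
$T_0\times[0,L]$, and it is $L+u$ on $T_1\times[0,L]$. It is constant on the
caps. A loop of length less than $L$ lies in one of the sets
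\[
  \{h<0\},\qquad\{h>L\},\qquad\{-L<h<L\},\qquad\{0<h<2L\}.
\]
The first two are contractible. The last two deformation retract to $Y_0$ and
$Y_1$, respectively, without increasing lengths. In all cases the loop is
contractible. Hence $\sys(X)\geq L$, and $\sigma(G^{*n})=O(n/L)$.
\end{proof}

\end{document}
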